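# A SHORT PROOF OF ASYMPTOTIC NORMALITY OF THE $L_k$-ERROR OF THE GRENANDER ESTIMATOR

Claude

*Autonomous unpublished manuscript*

Kulikov and Lopuhaä proved that the $L_k$-error of the Grenander estimator of a smooth decreasing density is asymptotically normal for $1\le k<2.5$. We give a short proof of this theorem that uses only textbook probability. The sample is constructed from a single Brownian motion by an explicit stopping rule. One comparison of maximizers then links the inverse of the estimator to its stationary limit process. The argument needs no Hungarian embedding, no intermediate argmax processes and no limit theory at the boundary. It also yields the corresponding theorem for a trimmed $L_k$-error when $k\ge2.5$.

**1. Introduction.** Let $F_n$ be the empirical distribution function of a sample of size $n$ from a nonincreasing density $f$ on $[0,1]$, with distribution function $F$. The estimator $\hat f_n$ of Grenander [4] is the left derivative of the least concave majorant of $F_n$. Its pointwise limit law was found by Prakasa Rao [14]. Groeneboom [5] proposed to study it through
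$$U_n(a)=\mathop{\arg\max}_{y\in[0,1]}\{F_n(y)-ay\},$$
where $\arg\max$ selects the largest maximizer. This process inverts $\hat f_n$: for $0<y\le 1$,
$$\hat f_n(y)\ge a\quad\Longleftrightarrow\quad U_n(a)\ge y.\tag{1.1}$$
By this route, asymptotic normality of the $L_1$-error was proved by Groeneboom, Hooghiemstra and Lopuhaä [7], and by Durot [2] for regression. Kulikov and Lopuhaä [10] extended the result of [7] to the $L_k$-error. To state their theorem, let $W$ be a standard two-sided Brownian motion, and put
$$Y_c(t)=W(t)-(t-c)^2,\qquad V(c)=\mathop{\arg\max}_{t\in\mathbb R}Y_c(t),\qquad \xi(c)=V(c)-c .$$

THEOREM 1.1 (Main theorem). *Suppose that the density $f$ on $[0,1]$ has the following properties:*

(A1) *$f$ is decreasing, with $0<f(1)\le f(0)<\infty$;*

(A2) *$f$ has two continuous derivatives;*

(A3) $\inf_{x\in(0,1)}|f'(x)|>0$.

*Let $1\le k<2.5$ and $\mu_k=\{E|V(0)|^k\int_0^1(4f|f'|)^{k/3}\,dx\}^{1/k}$. Then*
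$$n^{1/6}\left\{n^{1/3}\left(\int_0^1|\hat f_n-f|^k\,dx\right)^{1/k}-\mu_k\right\}\to N(0,\sigma_k^2)$$
*in distribution, where*
$$\sigma_k^2=\frac{8\int_0^1f^{(2k+1)/3}|f'|^{(2k-2)/3}\,dx}{k^2\big(E|V(0)|^k\int_0^1(f|f'|)^{k/3}\,dx\big)^{(2k-2)/k}}\int_0^\infty\operatorname{cov}(|\xi(0)|^k,|\xi(c)|^k)\,dc .$$

The proof in [10] passes from the empirical process to a Brownian bridge by the Hungarian embedding [9], then to Brownian motion, and finally to $\xi$. It imports approximation and mixing results from [7] and boundary limit theorems from [11] and [17]. The simplest earlier proof we know is that of Durot [3], which also covers other models. For densities it still rests on the Hungarian embedding. It replaces the inverse process by a succession of argmax processes, using a perturbation theorem from [2] and results of [6] on the law of $V(0)$. It ends with a nonstationary process that depends on $n$.

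We replace these chains of approximations by a single comparison with $\xi$ itself. The exponential variables that generate the order statistics are embedded in $W$ by stopping times, with step sizes chosen so that the local drift is the same parabola everywhere on $[0,1]$. At first sight such an embedding is too crude. On the relevant local scale its clock is wrong by about $n^{-1/3}$, which changes the value of $W$ by about $n^{-1/6}$, the very size of the fluctuations in Theorem 1.1. But a time change simply carries a maximizer along with it. We may therefore leave $W$ at the random times and charge the clock error to the parabola. Since the parabola is smooth, this costs only about $n^{-1/3}$.

Several ingredients come from earlier work. The use of Fubini's theorem in Lemma 3.1 follows [3]. Rescaling the level $a$ by a random factor, removing that factor by symmetry, and Bernstein's blocking method all occur in [7], [10] and [3]. Our stopping rule was studied by Taylor [16] and Lehoczky [12], and is an instance of the Azéma–Yor solution [1] of Skorokhod's problem. Sawyer [15] showed that Skorokhod embedding can be much more accurate for particular functionals than it is in general. Lemma 2.1(ii) is related to Proposition 1 in [2] and to the anti-concentration inequality of Han and Kato [8]. Ota [13] has recently obtained a sharper bound, without the logarithm.

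None of these results is assumed here. Besides (1.1), we use the representation of uniform order statistics by exponential variables, the Marcinkiewicz–Zygmund inequality, Lindeberg's theorem and basic properties of Brownian motion.

Section 2 contains the embedding and the comparison of $U_n$ with $\xi$. In Section 3 we express the $L_k$-error away from the boundary in terms of $\xi$. Section 4 adds the boundary and proves Theorem 1.1, and Section 5 treats $k\ge2.5$. Two lemmas that concern only $W$ are proved in the Appendix.

REMARK 1.1. Condition (A2) is used only through the Lipschitz continuity of $f'$. The restriction $k<2.5$ enters only in Lemma 4.1.

**2. Brownian embedding.** We assume (A1)–(A3) throughout. Let $g$ be the inverse of $f$, and write
$$m=n^{1/3},\qquad \eta=n^{-1/4},\qquad I=[\eta,1-\eta].$$
Define
$$A=(4f|f'|)^{1/3},\qquad \rho=|f'|/A,\qquad b=(\rho/f)^{1/2},\qquad R(x)=\int_0^x\rho(y)\,dy.$$
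The functions $A$, $\rho$ and $b$ are Lipschitz and bounded away from zero, and
$$b^2f=\rho,\qquad b|f'|=2\rho^2.\tag{2.1}$$

The letter $C$ denotes positive constants that do not depend on $n$. We write $Z_n=\tilde O(r_n)$ if $\sup|Z_n|/r_n=O_p(n^\varepsilon)$ for every $\varepsilon>0$, where the supremum is over all parameters on which $Z_n$ and $r_n$ depend. Because these bounds are uniform, random values may be substituted for the parameters. "With high probability" means with probability tending to one, simultaneously for all values of the parameters.

We begin with two facts about the limit process. For $\delta\ge0$, let
$$K_\delta(c)=\{t:Y_c(t)\ge\max Y_c-\delta\},$$
and let $D_\delta(c)$ be the diameter of this set. Since $W(c+\cdot)-W(c)$ is again a two-sided Brownian motion, the processes $\xi$ and $D_\delta$ are stationary.

LEMMA 2.1. (i) *The variable $\xi(0)$ is symmetric, has moments of all orders and has no atom at zero. Moreover, $\sup_{0\le c\le n}|\xi(c)|=\tilde O(1)$.*

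(ii) *For $0<\delta\le e^{-2}$, we have $ED_\delta(0)\le C\delta\log^2(1/\delta)$.*

LEMMA 2.2. *Let $\phi$ be a Borel function bounded in absolute value by a polynomial, and let $w$ be continuous on $[0,1]$. Then $r(c)=\operatorname{cov}(\phi(\xi(0)),\phi(\xi(c)))$ is integrable, and*
$$\sqrt m\int_0^1w(x)\{\phi(\xi(mR(x)))-E\phi(\xi(0))\}\,dx$$
*is asymptotically normal with mean zero and variance $2\int_0^1(w^2/\rho)\,dx\int_0^\infty r(c)\,dc$.*

Next we construct the sample. Let $\nu$ be the first $t\ge0$ at which $W(t)-\min_{[0,t]}W=1$. Put $\gamma=-\min_{[0,\nu]}W$, so that $W(\nu)=1-\gamma$. For integers $j$ we have $P\{\nu>j\}\le P\{W(1)<1\}^j$, so $\nu$ has moments of all orders. The strong Markov property at the hitting time of $-u$ gives
$$P\{\gamma\ge u+v\}=P\{\gamma\ge u\}P\{\gamma\ge v\},\qquad u,v\ge0.$$
Wald's identities $EW(\nu)=0$ and $EW(\nu)^2=E\nu$ now show that $\gamma$ is standard exponential and that $E\nu=1$.

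We iterate this rule with varying step sizes. Put $T_0=0$. For $j=0,\dots,n$, let $b_j=b(F^{-1}(j/n))$, and let $T_{j+1}$ be the first $t\ge T_j$ at which $W(t)-\min_{[T_j,t]}W=b_j/m$. By the strong Markov property and scaling, there are independent copies $(\nu_j,\gamma_j)$ of $(\nu,\gamma)$ such that
$$T_{j+1}-T_j=\frac{b_j^2}{m^2}\,\nu_j,\qquad W(T_{j+1})-W(T_j)=\frac{b_j}{m}(1-\gamma_j).\tag{2.2}$$
The stopping rule also guarantees that
$$W(t)\le W(T_j)+b_j/m\qquad\text{for }T_j\le t\le T_{j+1}.\tag{2.3}$$

Put $\Gamma_i=\gamma_0+\dots+\gamma_{i-1}$ and $X_{(i)}=F^{-1}(\Gamma_i/\Gamma_{n+1})$, with $X_{(0)}=0$. Then $X_{(1)},\dots,X_{(n)}$ are distributed as the order statistics of a sample from $f$, and from now on $F_n$ is their empirical distribution function. Define
$$\lambda=\Gamma_{n+1}/n,\qquad M=F_n-\lambda F,\qquad T(x)=T_{nF_n(x)},$$
and note that $\lambda=1+O_p(n^{-1/2})$.

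LEMMA 2.3. *For $x,y\in[0,1]$,*
$$n\{M(y)-M(x)\}=\tilde O\big(1+\sqrt{n|y-x|}\big).\tag{2.4}$$
*If $H_n=\tilde O(1/m)$, then, uniformly over $|y-x|\le H_n$,*
$$T(y)-T(x)=m\rho(x)(y-x)+\tilde O(1/m),\tag{2.5}$$
$$W(T(y))-W(T(x))=m^2b(x)\{M(y)-M(x)\}+\tilde O(1/m).\tag{2.6}$$

PROOF. Let $(\zeta_l)$ be either $(1-\gamma_l)$ or $(\nu_l-1)$. For nonrandom weights $\beta_l$ and $p\ge2$, the Marcinkiewicz–Zygmund inequality gives $E|\sum\beta_l\zeta_l|^p\le C_p(\sum\beta_l^2)^{p/2}$. Taking $p$ large and using a union bound, we get
$$\sum\beta_l\zeta_l=\tilde O\Big(\big(\textstyle\sum\beta_l^2\big)^{1/2}\Big)\tag{2.7}$$
uniformly over any family of $O(n^2)$ nonrandom weight vectors. In particular, $\gamma_l$ and $\nu_l$ are $\tilde O(1)$.

Let $x\le y$, $i=nF_n(x)$ and $j=nF_n(y)$, and let all sums run over $i\le l<j$. We have $\Gamma_i\le n\lambda F(x)\le\Gamma_{i+1}$, and likewise for $j$ and $y$. Hence
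$$n\{M(y)-M(x)\}=\sum(1-\gamma_l)+\tilde O(1)=\tilde O\big(1+\sqrt{j-i}\big).\tag{2.8}$$
The left-hand side equals $j-i-n\lambda\{F(y)-F(x)\}$. Solving the resulting quadratic inequality for $\sqrt{j-i}$ gives $j-i=\tilde O(1+n(y-x))$, and (2.4) follows.

Now let $y-x\le H_n$. From (2.4),
$$j-i=nf(x)(y-x)+\tilde O(m)=\tilde O(m^2),\qquad i/n=F(x)+\tilde O(n^{-1/2}).$$
Thus $b_l=b(x)+\tilde O(1/m)$ for $i\le l\le j$. By (2.2),
$$T_j-T_i=m^{-2}\sum b_l^2+m^{-2}\sum b_l^2(\nu_l-1),$$
$$W(T_j)-W(T_i)=m^{-1}b_i\sum(1-\gamma_l)+m^{-1}\sum(b_l-b_i)(1-\gamma_l).$$
In each line the last term is $\tilde O(1/m)$, by (2.7) applied with one weight vector for each pair $(i,j)$. In the first terms we may replace $b_l$ and $b_i$ by $b(x)$ at the same cost. Then (2.5) follows from $b^2f=\rho$, and (2.6) follows from (2.8). For $y<x$, interchange the two points and use that $\rho$ and $b$ are Lipschitz. □

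The increment bound (2.4) controls $\hat f_n$ both in the interior and near the boundary.

LEMMA 2.4. *Let $h(x)=\min\{x,1-x,1/m\}$. For $x\in(0,1)$ and $a\in[f(1),f(0)]$,*
$$\hat f_n(x)-f(x)=\tilde O\big((1+nh(x))^{-1/2}\big),\qquad U_n(a)-g(a)=\tilde O(1/m).$$
*In particular, $\hat f_n-f=\tilde O(1/m)$ on $[1/m,1-1/m]$.*

PROOF. By the strong law of large numbers,
$$0\le\hat f_n\le\max_{1\le i\le n}\frac{i}{nX_{(i)}}\le\lambda f(0)\max_{1\le i\le n}\frac{i}{\Gamma_i}=O_p(1).$$
So for the first bound we may assume that $h=h(x)\ge1/n$. Let $u<x\le v$ be consecutive vertices of the concave majorant. The line through $(u,F_n(u))$ and $(v,F_n(v))$ has slope $\hat f_n(x)$ and lies above $F_n$. Hence
$$\frac{F_n(x+h)-F_n(u)}{x+h-u}\le\hat f_n(x)\le\frac{F_n(v)-F_n(x-h)}{v-x+h}.$$
Write $F_n=\lambda F+M$. Both denominators are at least $h$, so by (2.4) the term $M$ contributes $\tilde O((nh)^{-1/2})$. The term $\lambda F$ contributes at least $\lambda f(x+h)$ on the left and at most $\lambda f(x-h)$ on the right. These values are $f(x)+\tilde O(h+n^{-1/2})$. Since $h+n^{-1/2}\le2(nh)^{-1/2}$, the first bound follows.

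Suppose next that $|U_n(a)-g(a)|\ge2/m$, and let $y$ be the midpoint of $U_n(a)$ and $g(a)$. Then $h(y)=1/m$, and by (1.1) the level $a$ lies between $f(y)$ and $\hat f_n(y)$. Therefore
$$|U_n(a)-g(a)|\le C|a-f(y)|\le C|\hat f_n(y)-f(y)|=\tilde O(1/m).\qquad\square$$

To change variables we need a continuous version of the clock $T$. Divide $[0,1]$ into $\lceil m\rceil$ equal intervals, and let $\tau$ interpolate $T$ linearly between their endpoints. Then $\tau(0)=0$ and $\tau(1)=T_n$. Applying (2.5) on each interval gives the first two relations below, and integration gives the third:
$$\tau'(x)=m\rho(x)+\tilde O(1),\qquad\tau(x)=T(x)+\tilde O(1/m),\qquad\tau(x)=mR(x)+\tilde O(1).\tag{2.9}$$
In particular, $m/C\le\tau'\le Cm$ with high probability. The following comparison is the central step of the proof.

THEOREM 2.1. *Let $y_x=U_n(\lambda f(x))$. Then $y_x-x=\tilde O(1/m)$ for $x\in I$, and*
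$$\int_I|m\rho(x)(y_x-x)-\xi(\tau(x))|\,dx=\tilde O(1/m).$$

PROOF. All estimates are uniform in $x\in I$, and we write $c=\tau(x)$. With high probability $\lambda f(x)\in[f(1),f(0)]$. Also $g(\lambda f(x))=x+\tilde O(n^{-1/2})$, so the first assertion follows from Lemma 2.4.

The point $y_x$ maximizes
$$G_x(y)=m^2b(x)\{F_n(y)-F_n(x)-\lambda f(x)(y-x)\}.$$
Suppose that $y-x=\tilde O(1/m)$. By (2.5) and (2.9),
$$m\rho(x)(y-x)=T(y)-c+\tilde O(1/m).\tag{2.10}$$
Taylor's formula for $F$ and the identity $b|f'|=2\rho^2$, followed by (2.6) and (2.10), give
$$\begin{aligned}G_x(y)&=m^2b(x)\{M(y)-M(x)\}-\{m\rho(x)(y-x)\}^2+\tilde O(1/m)\\&=Y_c(T(y))-W(T(x))+\tilde O(1/m).\end{aligned}\tag{2.11}$$

We now find a competitor $z$ for which $T(z)$ nearly maximizes $Y_c$. With high probability, $c$ lies in $[0,T_n]$ at distance at least $m\eta/C=n^{1/12}/C$ from both ends. By Lemma 2.1(i), $V(c)-c=\tilde O(1)$. So with high probability $T_j\le V(c)<T_{j+1}$ for some $0\le j<n$. Take $z=X_{(j)}$, so that $T(z)=T_j$. By (2.2) we have $V(c)-T(z)=\tilde O(m^{-2})$, and together with (2.3) this yields
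$$Y_c(T(z))\ge\max Y_c-\tilde O(1/m).$$
Moreover, $\tau(z)-\tau(x)=\tilde O(1)$, so that $z-x=\tilde O(1/m)$. We may thus apply (2.11) to both sides of the inequality $G_x(y_x)\ge G_x(z)$, which gives
$$Y_c(T(y_x))\ge\max Y_c-\tilde O(1/m).$$

Fix $0<\varepsilon<1/3$ and let $\delta=n^\varepsilon/m$. With high probability both $T(y_x)$ and $V(c)$ belong to $K_\delta(c)$. By (2.10), the integrand in the theorem is then at most $D_\delta(\tau(x))+\tilde O(1/m)$. Finally, with high probability,
$$\int_ID_\delta(\tau(x))\,dx\le\frac Cm\int_0^{Cm}D_\delta(c)\,dc .$$
By Lemma 2.1(ii), the right-hand side has expectation $O(\delta\log^2n)$. Since $\varepsilon$ can be taken arbitrarily small, the theorem follows. □

**3. Relating the $L_k$-error to the limit process.** In this section $k\ge1$ is arbitrary. Put $\theta=m(\lambda-1)$, so that $\theta=O_p(n^{-1/6})$.

LEMMA 3.1. *We have*
$$m^k\int_I|\hat f_n-f|^k\,dx=\int_0^1|A(x)\xi(mR(x))+\theta f(x)|^k\,dx+\tilde O(\eta).$$

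PROOF. Let $Q$ be the integral of $k|a-f(y)|^{k-1}$ over the set of all $(y,a)$ such that
$$0<y<1,\qquad a\in\lambda f(I),\qquad \min\{f(y),\hat f_n(y)\}<a\le\max\{f(y),\hat f_n(y)\}.$$
We evaluate $Q$ in both orders.

First integrate over $a$. By Lemma 2.4, with high probability the condition $a\in\lambda f(I)$ is automatic for $y\in[2\eta,1-2\eta]$. By the same lemma at $\eta/2$ and $1-\eta/2$, and monotonicity, with high probability no $a$ qualifies for $y\notin[\eta/2,1-\eta/2]$. So $Q$ lies between the integrals of $|\hat f_n-f|^k$ over these two intervals. As the integrand is $\tilde O(m^{-k})$ there,
$$m^kQ=m^k\int_I|\hat f_n-f|^k\,dx+\tilde O(\eta).\tag{3.1}$$

Next integrate over $y$ first, for $a=\lambda f(x)$ with $x\in I$. By (1.1), $y$ runs between $g(a)$ and $y_x$. On this interval $|f'(y)|=\lambda|f'(x)|(1+\tilde O(1/m))$, and the integral of $k|a-f(y)|^{k-1}|f'(y)|$ equals $|a-f(y_x)|^k$. Since $|da/dx|=\lambda|f'(x)|$, we obtain
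$$Q=(1+\tilde O(1/m))\int_I|\lambda f(x)-f(y_x)|^k\,dx.$$
By Taylor's formula and $|f'|=A\rho$,
$$m\{\lambda f(x)-f(y_x)\}=A(x)\,m\rho(x)(y_x-x)+\theta f(x)+\tilde O(1/m).$$
All terms here are $\tilde O(1)$, and so is $\xi(\tau(x))$. Theorem 2.1 and the mean value theorem therefore give
$$m^kQ=\int_I|A(x)\xi(\tau(x))+\theta f(x)|^k\,dx+\tilde O(1/m).$$

Finally, substitute $z=R^{-1}(\tau(x)/m)$. By (2.9), with high probability this is a well-defined increasing map of $I$ into $[0,1]$, and
$$z=x+\tilde O(1/m),\qquad dz/dx=1+\tilde O(1/m).$$
Replacing $A(x)$, $f(x)$ and $dx$ by $A(z)$, $f(z)$ and $dz$ costs $\tilde O(1/m)$. Extending the range of $z$ to $[0,1]$ costs $\tilde O(\eta)$. Comparison with (3.1) completes the proof. □

The shift $\theta$ is of the same order as the fluctuations we are studying, but its first-order effect vanishes by symmetry.

LEMMA 3.2. *We have*
$$\int_0^1|A(x)\xi(mR(x))+\theta f(x)|^k\,dx=\int_0^1A(x)^k|\xi(mR(x))|^k\,dx+o_p(n^{-1/6}).$$

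PROOF. Let $\psi(u)=k|u|^{k-1}\operatorname{sign}(u)$ and $\kappa=n^{-1/12}$, and put $\omega_n(u)=\psi(u+\kappa)-\psi(u-\kappa)$. Since $\psi$ is nondecreasing,
$$\big||u+s|^k-|u|^k-s\psi(u)\big|\le|s|\,\omega_n(u)\qquad\text{for }|s|\le\kappa .$$
With high probability this applies to $s=\theta f(x)/A(x)$. The two integrals in the lemma then differ by at most
$$|\theta|\left|\int_0^1A(x)^{k-1}f(x)\psi(\xi(mR(x)))\,dx\right|+C|\theta|\int_0^1\omega_n(\xi(mR(x)))\,dx .$$
By symmetry $E\psi(\xi(0))=0$, so the first integral is $o_p(1)$ by Lemma 2.2. The second integral has expectation $E\omega_n(\xi(0))$. This tends to zero by dominated convergence, because $\psi$ is continuous away from zero and $\xi(0)\ne0$ almost surely. Since $\theta=O_p(n^{-1/6})$, the lemma follows. □

Now apply Lemma 2.2 with $\phi(u)=|u|^k$ and $w=A^k$, noting that $\sqrt m=n^{1/6}$ and $w^2/\rho=(4f)^{(2k+1)/3}|f'|^{(2k-2)/3}$. Together with Lemmas 3.1 and 3.2, this gives the limit law away from the boundary.

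COROLLARY 3.1. *For every $k\ge1$,*
$$n^{1/6}\left\{n^{k/3}\int_I|\hat f_n-f|^k\,dx-\mu_k^k\right\}\to N(0,\sigma^2)$$
*in distribution, where*
$$\sigma^2=2\int_0^1(4f)^{(2k+1)/3}|f'|^{(2k-2)/3}\,dx\int_0^\infty\operatorname{cov}(|\xi(0)|^k,|\xi(c)|^k)\,dc.$$

**4. Asymptotic normality of the full $L_k$-error.** It remains to include the two intervals at the ends of $[0,1]$.

LEMMA 4.1. *If $1\le k<2.5$, then $\int_{[0,1]\setminus I}|\hat f_n-f|^k\,dx=o_p(n^{-(2k+1)/6})$.*

PROOF. The integral $\int_0^{1/m}(1+nx)^{-k/2}\,dx$ is $O(m^{-k-1})$ for $k<2$ and $O(n^{-1}\log n)$ for $k\ge2$. Hence, by Lemma 2.4,
$$\int_{[0,1]\setminus I}|\hat f_n-f|^k\,dx=\tilde O(\eta m^{-k}+n^{-1}).$$
After multiplication by $n^{(2k+1)/6}$, this becomes $\tilde O(n^{-1/12}+n^{(2k-5)/6})$, which is $o_p(1)$. □

PROOF OF THEOREM 1.1. By Lemma 4.1, Corollary 3.1 remains true with $[0,1]$ in place of $I$. The delta method for $u\mapsto u^{1/k}$ at $\mu_k^k>0$ gives a centered normal limit with variance $\sigma^2/(k^2\mu_k^{2k-2})$. This equals $\sigma_k^2$, because $2\cdot4^{(2k+1)/3}/4^{(2k-2)/3}=8$. □

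**5. Asymptotic normality of a trimmed $L_k$-error for large $k$.** Since Corollary 3.1 holds for all $k\ge1$, we also recover Theorem 5.1 of [10], with the same range of $\varepsilon$.

THEOREM 5.1. *Assume* (A1)–(A3). *Let $k\ge2.5$ and $1/6<\varepsilon<(k-1)/(3k-6)$. Then the conclusion of Theorem* 1.1 *holds if $|\hat f_n-f|^k$ is integrated over $[n^{-\varepsilon},1-n^{-\varepsilon}]$ instead of $[0,1]$.*

PROOF. By Lemma 2.4, the integrals over this interval and over $I$ differ by
$$\tilde O\left((\eta+n^{-\varepsilon})m^{-k}+\int_{n^{-\varepsilon}}^\infty(nx)^{-k/2}\,dx\right).$$
After multiplication by $n^{(2k+1)/6}$, this becomes
$$\tilde O\big(n^{-1/12}+n^{1/6-\varepsilon}+n^{\{3\varepsilon(k-2)-(k-1)\}/6}\big),$$
which is $o_p(1)$. Now apply Corollary 3.1 and the delta method. □

## APPENDIX

We use two standard facts. For $u,v,L>0$,
$$P\Big\{\sup_{t\ge L}W(t)/t\ge u\Big\}\le e^{-Lu^2/2},\qquad P\Big\{\sup_{t\ge0}(W(t)-ut)\le v\Big\}=1-e^{-2uv}.\tag{A.1}$$
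The first follows by time inversion from the maximal inequality on $[0,1/L]$. The second is the law of the maximum of Brownian motion with negative drift.

PROOF OF LEMMA 2.1. Write $Y=Y_0$ and $K_\delta=K_\delta(0)$, and let $\delta\le1$ and $L\ge2$. If $t\in K_\delta$ and $|t|>L$, then $W(t)\ge t^2-1\ge L|t|/2$. By (A.1),
$$P\{K_\delta\not\subset[-L,L]\}\le2e^{-L^3/8}.\tag{A.2}$$
Thus $\xi(0)$ and $D_1(0)$ have moments of all orders.

We prove (ii) first. For $|t|\le L$, let $B_t$ be the event that $K_\delta\subset[-L,L]$ and $\min K_\delta\le t\le\max K_\delta$. Define
$$S=L\wedge\inf\Big\{s\ge t:Y(s)\ge\max_{u\le t}Y(u)-\delta\Big\}.$$
This is a stopping time for the filtration $\sigma(W(u)-W(t):u\le s)$, $s\ge t$. So $W^*(u)=W(S+u)-W(S)$, $u\ge0$, is a Brownian motion.

On $B_t$, the set $K_\delta$ has a point in $[t,L]$, so the infimum above is at most $L$. It also has a point in $[-L,t]$, so
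$$Y(S)\ge\max_{u\le t}Y(u)-\delta\ge\max Y-2\delta.$$
Hence, on $B_t$,
$$W^*(u)-3Lu\le Y(S+u)-Y(S)\le2\delta\qquad\text{for }0\le u\le L.$$
Either $W^*(u)-3Lu\le2\delta$ for all $u\ge0$, or $W^*(u)>3Lu$ for some $u>L$. By (A.1),
$$P(B_t)\le12L\delta+e^{-9L^3/2}.$$
On the event $K_\delta\subset[-L,L]$ we have $D_\delta(0)=\int_{-L}^L\mathbf 1_{B_t}\,dt$. On its complement we use $D_\delta(0)\le D_1(0)$, the Cauchy–Schwarz inequality and (A.2). This gives
$$ED_\delta(0)\le24L^2\delta+2Le^{-9L^3/2}+Ce^{-L^3/16}.$$
The choice $L=\log(1/\delta)$ proves (ii).

Letting $\delta\downarrow0$ shows that $Y$ almost surely has a unique maximizer. Since $W(-\cdot)$ has the same law as $W$, it follows that $\xi(0)$ is symmetric. Almost surely $\limsup_{t\downarrow0}W(t)/t=\infty$, so $\max Y>Y(0)$ and $\xi(0)\ne0$.

Finally, $V(c)$ maximizes $Y(t)+2ct$ and is therefore nondecreasing in $c$. So $|\xi(c)|\le1+|\xi(j)|+|\xi(j+1)|$ for $j\le c\le j+1$. A union bound over the integers $0\le j\le n$, using (A.2), completes the proof of (i). □

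PROOF OF LEMMA 2.2. Suppose that $|\phi(u)|\le C(1+|u|^p)$. For $L\ge2$, let
$$\xi_L(c)=\mathop{\arg\max}_{|t|\le L}Y_c(c+t).$$
This process is stationary. The variable $\xi_L(c)$ depends only on the increments of $W$ in $[c-L,c+L]$, and it equals $\xi(c)$ when $|\xi(c)|\le L$. Let $\Phi(c)$ and $\Phi_L(c)$ be the centered versions of $\phi(\xi(c))$ and $\phi(\xi_L(c))$. By (A.2) and the Cauchy–Schwarz inequality,
$$\{E(\Phi(c)-\Phi_L(c))^2\}^{1/2}\le Ce^{-L}.\tag{A.3}$$
For $L=|c|/2$, the variables $\Phi_L(0)$ and $\Phi_L(c)$ are independent. Hence $|r(c)|\le Ce^{-|c|/2}$.

Put $v=(w/\rho)\circ R^{-1}$ on $[0,R(1)]$ and $v=0$ elsewhere, so that $\|v\|_2^2=\int_0^1(w^2/\rho)\,dx$. The variable in the lemma is
$$Z(v)=\sqrt m\int v(u)\Phi(mu)\,du.$$
For any bounded $v$ with compact support,
$$\operatorname{var}Z(v)=\iint v(u)v(u+c/m)r(c)\,du\,dc\le\|r\|_1\|v\|_2^2.\tag{A.4}$$
For our fixed $v$, dominated convergence shows that this variance tends to $2\|v\|_2^2\int_0^\infty r(c)\,dc$.

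Take $L=\log m$, and cut $[0,R(1)]$ into blocks of length $m^{-3/4}$ separated by gaps of length $2L/m$. The last piece may be shorter. The gaps have total length $O(Lm^{-1/4})$, so by (A.4) deleting them changes $Z(v)$ by $o(1)$ in $L_2$. By (A.3), replacing $\Phi$ by $\Phi_L$ on the blocks changes it by $O(\sqrt m\,e^{-L})=o(1)$ in $L_2$. What remains is a sum of independent centered variables, each bounded by $Cm^{-1/4}L^p=o(1)$, whose total variance has the limit found above. Lindeberg's theorem completes the proof. □
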